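\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Zset}{\mathcal Z}
\newcommand{\Cd}{\mathcal C_d}
\newcommand{\Bal}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Circular Sampling by Counting Sign Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Jin's sharp circular sampling theorem. It says that if
the zeros of a balanced entire function of order at most one lie in
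\[
 \Omega_d=\left\{a+ib:\ a^2-\frac{b^2}{d-1}\le\frac d4\right\},
\]
then its centered binomial sample of degree $d\ge2$ vanishes only on the unit
circle, and that no larger reflection-invariant set has this property. Both
assertions come from one identity for a product of sines. The intermediate value
theorem takes the place of the Grace--Szeg\H{o} composition theorem, and no
polynomial approximation is needed.

The same count of sign changes gives simplicity, strict interlacing, and monotone
root flow for samples of consecutive derivatives, without de Bruijn's strip
contraction or the Hermite--Kakeya--Obreschkoff theorem. As an application, we
recover Jin's unit-circle theorem for derivative period polynomials of newforms.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a sampling theorem of Jin~\cite{Jin}. From the
location of the zeros of an entire function, it deduces that a polynomial built
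from finitely many values of that function has all its zeros on the unit circle.
We prove it by counting sign changes of a trigonometric polynomial. The only
nonelementary result used in the proof is Hadamard's factorization theorem.

Fix an integer $d\ge2$ and a spacing $\delta>0$, and put
\[
 B_{d,\delta}[F](z)=\sum_{j=0}^d\binom dj
 F\!\left(\delta\left(j-\frac d2\right)\right)z^j .
\]
Let $\T$ be the unit circle and $\Zset(F)$ the zero set of $F$. Let $\Cd$ be the
set of polynomials $P$ of degree exactly $d$ with $\Zset(P)\subseteq\T$. An
entire function $F$ is \emph{balanced} if $F(s)=\omega\overline{F(-\bar s)}$ for a
constant $\omega\in\T$. We write $\Bal$ for the class of balanced entire
functions $F\not\equiv0$ of order at most one; it contains all nonzero balanced
polynomials. For $h\ge0$, set
\begin{gather*}
 \Omega_{d,\delta}=\left\{a+ib:\ a^2-\frac{b^2}{d-1}\le\frac{d\delta^2}4\right\},
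 \qquad S_h=\{s:|\re s|\le h\},\\
 \Bal_h=\{F\in\Bal:\Zset(F)\subseteq S_h\}.
\end{gather*}
The main theorem is \cite[Theorem~1.1]{Jin}. We state it together with its
extension to entire functions, \cite[Theorem~3.4]{Jin}.

\begin{theorem}[Sharp circular sampling]\label{thm:main}
Let $d\ge2$ and $\delta>0$.
\begin{enumerate}
\item If $F\in\Bal$ and $\Zset(F)\subseteq\Omega_{d,\delta}$, then
$B_{d,\delta}[F]\in\Cd$.
\item If $F\in\Bal_h$ with $h\le\delta\sqrt d/2$, then
$B_{d,\delta}[F^{(m)}]\in\Cd$ whenever $F^{(m)}\not\equiv0$.
\item Both statements are sharp, even for quadratic polynomials.
Statement~\textup{(1)} fails for every set invariant under $\rho\mapsto-\bar\rho$
that is not contained in $\Omega_{d,\delta}$, and statement~\textup{(2)} fails for
every $h>\delta\sqrt d/2$.
\end{enumerate}
\end{theorem}

Here is the idea, for $\delta=1$. On the circle $z=e^{ix}$, a polynomial in $\Cd$
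becomes a product $g$ of $d$ sines. A pair of zeros $\pm a+ib$ of $F$ acts on it
by the operator $L=(d/dx+b)^2+a^2$. Completing a square shows that between any two
consecutive zeros of $g$ there is a point where
\[
 \frac{Lg}{g}\le a^2-\frac{b^2}{d-1}-\frac d4 ,
\]
and that the inequality is strict if the zeros of $g$ are simple. The right side
is nonpositive precisely on $\Omega_{d,1}$. There $Lg$ alternates in sign as often
as $g$ does, so it has the full number of real zeros.

The second theorem concerns simplicity and interlacing. For $\zeta\in\T$, let
\[
 \mathscr T_{\zeta,\delta}E(s)=E(s-\delta/2)+\zeta E(s+\delta/2).
\]

\begin{theorem}[Strict circular sampling]\label{thm:strict}
Let $F\in\Bal_h$ with $h<\delta\sqrt d/2$, and let $E=F^{(m)}\not\equiv0$. Put
$A_0=B_{d,\delta}[E]$ and $A_1=B_{d,\delta}[E']$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\mathscr T_{\zeta,\delta}^{\,d}E\not\equiv0$ for all $\zeta\in\T$;
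\item[(b)] $E$ has at least $d$ zeros, counted with multiplicity;
\item[(c)] $A_0$ and $A_1$ have no common zero on $\T$.
\end{enumerate}
When they hold, each of $A_0$, $A_1$, and $A_0+itA_1$ $(t\in\R)$ has $d$ simple
zeros on $\T$. The zeros of $A_0$ and $A_1$ strictly alternate around $\T$. As $t$
increases, the zeros of $A_0+itA_1$ move smoothly along $\T$ with nonzero speed,
all in the same direction.
\end{theorem}

Apart from condition~(b), this is \cite[Theorems~1.2 and~4.5]{Jin}, where the last
assertion is expressed on the projective line through a Cayley transformation.
Condition~(b) shortens both the proof and the application to modular forms.

Let $f\in S_k^{\mathrm{new}}(\Gamma_0(N),\chi)$ be a normalized primitive newform
of weight $k\ge4$, with any level and nebentypus. Put
\[
 \Lambda(f,s)=\Bigl(\frac{\sqrt N}{2\pi}\Bigr)^s\Gamma(s)L(f,s),
 \qquad
 U_{f,m}(z)=\sum_{j=0}^{k-2}\binom{k-2}j\Lambda^{(m)}(f,j+1)z^j .
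\]

\begin{theorem}[Derivative period polynomials]\label{thm:newforms}
For all $m\ge0$ and $t\in\R$, the polynomial $U_{f,m}+itU_{f,m+1}$ has $k-2$
simple zeros on $\T$, and they all move strictly monotonically in the same
direction as $t$ increases. The zeros of $U_{f,m}$ and $U_{f,m+1}$ strictly
alternate around $\T$.
\end{theorem}

This is \cite[Theorem~1.3]{Jin}, which settled the full-polynomial conjecture of
Diamantis and Rolen~\cite{DR}. For $m=0$ it was preceded by the work of Conrey,
Farmer, and Imamo\u{g}lu~\cite{CFI} on odd period polynomials, and by the circle
theorems of El-Guindy and Raji~\cite{ER}, of Jin, Ma, Ono, and
Soundararajan~\cite{JMOS}, and of Liu, Park, and Song~\cite{LPS}. The large-weight
estimates of \cite[Theorem~1.4]{Jin} come from a separate asymptotic argument that
does not use the sampling theorem, and we do not treat them.

Our method is the classical one of Hermite and Poulain: factor a differential
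operator and follow the real zeros through each factor. The closest classical
result is Obreschkoff's theorem~\cite{Obreschkoff} (see also
\cite[Theorem~3]{KimLee}) that $p(d/dx)$ preserves real-rootedness in degree $d$
if $p$ is a real polynomial with zeros in $|\im w|\le|w|/\sqrt d$. After a quarter
turn, this double sector is the limit of $\Omega_{d,\delta}$ as $\delta\to0$. Our
key identity is a trigonometric version of the usual sum-of-squares proof of
Laguerre's inequality $(d-1)(p')^2\ge d\,pp''$ for real-rooted $p$ of degree $d$.
The principle that an operator with many factors produces simple zeros is also
known; compare Cardon and de Gaston~\cite{CardonDeGaston}.

From~\cite{Jin} we keep the grouping of zeros into reflection orbits, the extremal
quadratics, and the use of logarithmic derivatives and Wronskians to study
pencils. The description of sampling by a differential operator is noted in
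\cite[Remark~3.8]{Jin}, as an interpretation of the finished theorem. Here it is
the means of proof. Jin's sequel~\cite{JinJacobi} uses Jacobi operators and sign
changes to compare samples of different degrees for even or odd $F$, and quotes
the fixed-degree theorems from~\cite{Jin}. None of these results is used below.

The simplification has three parts. First, the identity in
Lemma~\ref{lem:identity} replaces both the Grace--Szeg\H{o} theorem and the
discriminant computation of~\cite{Jin}. Second, a factor $e^{its}$ only rotates a
sample, so partial Hadamard products can be used as they stand. This removes the
phase-preserving polynomial approximation. Third, a count of multiplicities
replaces de Bruijn's strip contraction, projective Hermite--Kakeya--Obreschkoff
theory, and the asymptotics for derivatives of the gamma factor.

Section~\ref{sec:finite} treats a single reflection orbit and proves sharpness.
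Section~\ref{sec:entire} completes the proof of Theorem~\ref{thm:main}.
Sections~\ref{sec:strict} and~\ref{sec:newforms} prove Theorems~\ref{thm:strict}
and~\ref{thm:newforms}.

\section{Orbit factors and sign changes}\label{sec:finite}

Replacing $F(s)$ by $F(\delta s)$ divides the zeros by $\delta$ and multiplies the
samples of the derivatives by positive constants. We therefore take $\delta=1$
from now on and drop it from the notation.

\subsection{Multipliers as differential operators}

For $P(z)=\sum_{j=0}^dc_jz^j$, define
\[
 M_FP(z)=\sum_{j=0}^dF\!\left(j-\frac d2\right)c_jz^j,
 \qquad
 \widetilde P(x)=e^{-idx/2}P(e^{ix})=\sum_{j=0}^dc_je^{i(j-d/2)x}.
\]
Then $B_d[F]=M_F(1+z)^d$ and $M_{FG}=M_FM_G$. The zeros of $P$ on $\T$ correspond,
with multiplicity, to the real zeros of $\widetilde P$ modulo $2\pi$.

The zeros of a balanced function are invariant, with multiplicity, under
$\rho\mapsto-\bar\rho$. We therefore consider the balanced polynomials
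\[
 s-ib\qquad\text{and}\qquad
 q_\rho(s)=(s-\rho)(s+\bar\rho)=(s-ib)^2-a^2,
\]
where $\rho=a+ib$ with $a,b\in\R$, and call them \emph{orbit factors}. For any
polynomial $q$ we have $\widetilde{M_qP}=q(-i\,d/dx)\widetilde P$. Up to the
constants $-i$ and $-1$, the two orbit factors thus act on $\widetilde P$ by the
real operators
\[
 \frac d{dx}+b\qquad\text{and}\qquad L_\rho=\Bigl(\frac d{dx}+b\Bigr)^2+a^2 .
\]

If $P\in\Cd$ has zeros $e^{ix_1},\dots,e^{ix_d}$, then $\widetilde P$ is a nonzero
constant multiple of
\begin{equation}\label{eq:g}
 g(x)=\prod_{j=1}^d\sin\frac{x-x_j}2 .
\end{equation}
Its logarithmic derivative is
\[
 u=\frac{g'}g=\sum_{j=1}^du_j,\qquad u_j(x)=\frac12\cot\frac{x-x_j}2 .
\]
Between two consecutive distinct zeros of $g$, the function $u$ runs from
$+\infty$ to $-\infty$, so it takes every real value.

\subsection{A Laguerre-type identity}

Put
\[
 \kappa(\rho)=\frac d4+\frac{b^2}{d-1}-a^2,
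\]
so that $\Omega_d=\{\rho:\kappa(\rho)\ge0\}$. Since $d\ge2$, we have
$d/2\notin\Omega_d$.

\begin{lemma}\label{lem:identity}
Away from the zeros of $g$,
\begin{equation}\label{eq:identity}
 \frac{L_\rho g}{g}
 =\frac{d-1}{d}\Bigl(u+\frac{bd}{d-1}\Bigr)^2
 -\sum_{j=1}^d\Bigl(u_j-\frac ud\Bigr)^2-\kappa(\rho).
\end{equation}
\end{lemma}

\begin{proof}
We have $L_\rho g/g=u'+(u+b)^2+a^2$. Since $u_j'=-\frac14-u_j^2$,
\[
 u'=-\frac d4-\sum_ju_j^2=-\frac d4-\frac{u^2}d-\sum_j\Bigl(u_j-\frac ud\Bigr)^2 .
\]
It remains to complete the square:
\[
 (u+b)^2-\frac{u^2}d=\frac{d-1}d\Bigl(u+\frac{bd}{d-1}\Bigr)^2-\frac{b^2}{d-1}.
 \qedhere
\]
\end{proof}

\subsection{Preservation and sharpness}

\begin{proposition}[One orbit]\label{prop:orbit}
Let $q$ be an orbit factor with zeros in $\Omega_d$. If $P\in\Cd$ has simple
zeros, then $M_qP$ belongs to $\Cd$ and has simple zeros.
\end{proposition}

\begin{proof}
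Since $q(d/2)\ne0$, the polynomial $M_qP$ has degree $d$. It suffices to find $d$
distinct zeros on $\T$. In~\eqref{eq:g}, take
$x_1<\dots<x_d<x_{d+1}:=x_1+2\pi$.

If $q=s-ib$, then $g'+bg=(u+b)g$ vanishes in each of the $d$ intervals
$(x_j,x_{j+1})$, and we are done.

If $q=q_\rho$, choose $y_j\in(x_j,x_{j+1})$ with $u(y_j)=-bd/(d-1)$ for
$1\le j\le d$, and put $y_{d+1}=y_1+2\pi$. At each of these points the first term
on the right of~\eqref{eq:identity} vanishes. The sum is positive because
$u_1\ne u_2$, and $\kappa(\rho)\ge0$. Hence $L_\rho g$ and $g$ have opposite signs
at $y_1,\dots,y_{d+1}$. The signs of $g$ at these points alternate, so $L_\rho g$
vanishes in each of the $d$ intervals $(y_j,y_{j+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\rho\notin\Omega_d$ and $P=(1+z)^d$. Now the $u_j$ are all equal and
$\kappa(\rho)<0$, so~\eqref{eq:identity} shows that $L_\rho g/g$ is positive and
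nonconstant. Thus $B_d[q_\rho]=M_{q_\rho}P$ has no zero on $\T\setminus\{-1\}$ and
is not a constant multiple of $(1+z)^d$. Hence $B_d[q_\rho]\notin\Cd$.

A reflection-invariant set containing $\rho$ contains $\Zset(q_\rho)$, so (1) fails
for that set. If $h>\sqrt d/2$, the choice $\rho=h$ shows that (2) fails.
\end{proof}

\section{Passage to entire functions}\label{sec:entire}

We now apply Proposition~\ref{prop:orbit} to partial Hadamard products. Zeros are
always listed with multiplicity.

\subsection{Partial Hadamard products}

\begin{lemma}\label{lem:hadamard}
Every $F\in\Bal$ is a locally uniform limit of functions
\[
 F_n(s)=C_ne^{it_ns}p_n(s),\qquad
 p_n(s)=\prod_{F(\rho)=0,\ |\rho|\le n}(s-\rho),
\]
with $C_n\ne0$ and $t_n\in\R$. Each $p_n$ is a product of orbit factors. If $F$ has
finitely many zeros, then $F=F_n$ for large $n$.
\end{lemma}

\begin{proof}
Hadamard's theorem \cite[Chapter~I]{Levin} says that a nonzero entire function of
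order at most one is a locally uniformly convergent product
\[
 F(s)=Cs^re^{\alpha s}\prod_{\rho\ne0}\Bigl(1-\frac s\rho\Bigr)e^{s/\rho}
\]
over its zeros, taken in order of increasing modulus. Keeping the factors with
$|\rho|\le n$ gives $F_n=C_ne^{\alpha_ns}p_n$, where
$\alpha_n=\alpha+\sum_{0<|\rho|\le n}1/\rho$.

The zeros of $p_n$ are invariant under $\rho\mapsto-\bar\rho$. Hence $p_n$ is a
product of orbit factors, $\re\alpha_n=\re\alpha$, and $|p_n(x)|=|p_n(-x)|$ for
real $x$. Letting $n\to\infty$, we get $|F(x)|=e^{2x\re\alpha}|F(-x)|$. But
$|F(x)|=|F(-x)|$ because $F$ is balanced. So $\re\alpha_n=\re\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Choose $P_n\in\Cd$ with simple zeros such that $P_n\to(1+z)^d$. Repeated use of
Proposition~\ref{prop:orbit} gives $M_{p_n}P_n\in\Cd$. For real $t$, the operator
$M_{e^{its}}$ sends $P(z)$ to $e^{-itd/2}P(e^{it}z)$, so it preserves $\Cd$. Thus
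$M_{F_n}P_n\in\Cd$. These polynomials converge coefficientwise to $B_d[F]$, which
has degree $d$ because $F(d/2)\ne0$. By continuity of roots, $B_d[F]\in\Cd$.
\end{proof}

\subsection{Derivatives in a strip}

The next lemma is the usual Gauss--Lucas argument. Theorem~\ref{thm:main} needs
only the case $\lambda=0$.

\begin{lemma}\label{lem:strip}
If $F\in\Bal_h$ and $\lambda,\mu\in\R$, then $H=\lambda F+i\mu F'$ either vanishes
identically or belongs to $\Bal_h$. In particular, every derivative
$F^{(m)}\not\equiv0$ belongs to $\Bal_h$.
\end{lemma}

\begin{proof}
The function $H$ is balanced with the same $\omega$ as $F$, and it has order at
most one by Cauchy's estimate. If $\mu=0$, or if $F$ has no zeros and so equals
$Ce^{its}$, then $H$ is a constant multiple of $F$. Assume neither is the case.
For $s\notin S_h$, passing to the limit in $F_n'/F_n$ gives
\begin{equation}\label{eq:logder}
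 \re\frac{F'(s)}{F(s)}=\sum_{F(\rho)=0}\frac{\re(s-\rho)}{|s-\rho|^2}.
\end{equation}
The terms are all positive or all negative. Hence
$\im(H/F)=\mu\re(F'/F)\ne0$ outside $S_h$, and $\Zset(H)\subseteq S_h$. The last
assertion follows by induction, since $\Bal_h$ is closed under multiplication by
nonzero constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:strip}, $F^{(m)}\in\Bal_h$. Since $h\le\sqrt d/2$, we have
$S_h\subseteq\Omega_d$, and part~(1) applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Simple zeros, interlacing, and monotone flow}\label{sec:strict}

Throughout this section $h<\sqrt d/2$, so that $\kappa>0$ on $S_h$. We show that a
function in $\Bal_h$ with at least $d-1$ zeros has a sample with simple zeros, and
that passing from $E$ to $\lambda E+i\mu E'$ loses at most one zero.
Theorem~\ref{thm:strict} follows from these two facts.

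\subsection{Lowering multiplicities}

Let $\nu(P)$ be the largest multiplicity of a zero of $P$.

\begin{lemma}\label{lem:mult}
If $P\in\Cd$ and $q$ is an orbit factor with zeros in $S_h$, then $M_qP\in\Cd$ and
$\nu(M_qP)\le\max\{1,\nu(P)-\deg q\}$.
\end{lemma}

\begin{proof}
We repeat the count in Proposition~\ref{prop:orbit}, allowing $g$ to have multiple
zeros. Suppose first that $q=s-ib$. Then $g'+bg$ vanishes between any two
consecutive distinct zeros of $g$, and it vanishes to order $n-1$ at a zero of $g$
of order $n$.

Now let $q=q_\rho$. Between any two consecutive distinct zeros of $g$, mark one
point where $u=-bd/(d-1)$, and do so $2\pi$-periodically. By~\eqref{eq:identity},
$L_\rho g/g\le-\kappa(\rho)<0$ at the marked points. Two consecutive marked points
$y<y'$ enclose exactly one zero $\xi$ of $g$, say of order $n$. If $n=1$, then
$L_\rho g$ has opposite signs at $y$ and $y'$, so it vanishes in $(y,y')$. If
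$n\ge2$, then
\[
 \frac{L_\rho g(x)}{g(x)}\sim\frac{n(n-1)}{(x-\xi)^2}\longrightarrow+\infty
 \qquad(x\to\xi).
\]
So $L_\rho g$ vanishes in $(y,\xi)$, in $(\xi,y')$, and to order $n-2$ at $\xi$.

For either kind of factor we have counted $d$ zeros modulo $2\pi$. Since $M_qP$
has degree $d$, the count is exact. In particular, the zeros supplied by the
intermediate value theorem are simple.
\end{proof}

\begin{corollary}\label{cor:simple}
If $H\in\Bal_h$ has at least $d-1$ zeros, then $B_d[H]$ has $d$ simple zeros
on $\T$.
\end{corollary}

\begin{proof}
Write $H=pG$, where $p$ is a product of orbit factors, $\deg p\ge d-1$, and
$G\in\Bal_h$. Then $B_d[H]=M_pB_d[G]$. By Theorem~\ref{thm:main}, $B_d[G]\in\Cd$,
and of course $\nu(B_d[G])\le d$. Apply Lemma~\ref{lem:mult} to each factor of $p$.
\end{proof}

\subsection{Derivative pencils}

\begin{lemma}\label{lem:count}
Suppose that $E\in\Bal_h$ has at least $n\ge1$ zeros, and let
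$(\lambda,\mu)\in\R^2\setminus\{(0,0)\}$. Then $H=\lambda E+i\mu E'$ belongs to
$\Bal_h$ and has at least $n-1$ zeros.
\end{lemma}

\begin{proof}
We may assume $\mu\ne0$. Let $p$ be the monic polynomial formed from $n$ of the
zeros of $E$. For real $x>h$, dropping the other terms of~\eqref{eq:logder} gives
$\re(E'/E)\ge\re(p'/p)$. Thus $|E/p|$ is nondecreasing on $(h,\infty)$. As
$x\to+\infty$ we therefore have $|E(x)|\gg x^n$ and $\re(E'/E)(x)\gg1/x$, whence
\[
 |H(x)|\ge|\mu|\,|E(x)|\,\re\frac{E'(x)}{E(x)}\gg x^{n-1}.
\]
So $H\not\equiv0$, and $H\in\Bal_h$ by Lemma~\ref{lem:strip}. If $H$ had fewer than
$n-1$ zeros, Lemma~\ref{lem:hadamard} would give $H(x)=O(x^{n-2})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
By Lemma~\ref{lem:strip}, $E\in\Bal_h$. The binomial theorem gives
$A_0(\zeta)=(\mathscr T_\zeta^{\,d}E)(0)$ and
$A_1(\zeta)=(\mathscr T_\zeta^{\,d}E)'(0)$, so (c) implies~(a).

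If (b) fails, then Lemma~\ref{lem:hadamard} gives $E=e^{i\tau s}p$ with
$\tau\in\R$ and $\deg p<d$. For $\zeta=-e^{-i\tau}$,
\[
 \mathscr T_\zeta(e^{i\tau s}p)
 =e^{i\tau(s-1/2)}\bigl(p(s-\tfrac12)-p(s+\tfrac12)\bigr).
\]
Each application of $\mathscr T_\zeta$ lowers the degree of the polynomial factor,
so $\mathscr T_\zeta^{\,d}E\equiv0$. Thus (a) implies~(b).

Assume (b). By Lemma~\ref{lem:count} and Corollary~\ref{cor:simple}, the
polynomial $\lambda A_0+i\mu A_1$ has $d$ simple zeros on $\T$ for all real
$(\lambda,\mu)\ne(0,0)$. Multiply $E$ by a constant so that it is balanced with
$\omega=1$. Then $E$ and $iE'$ take conjugate values at opposite real points, so
$g_0=\widetilde A_0$ and $g_1=i\widetilde A_1$ are real on $\R$. No nontrivial real
combination of $g_0$ and $g_1$ has a multiple real zero. Hence
$W=g_0g_1'-g_0'g_1$ does not vanish on $\R$.

We may therefore write $g_0+ig_1=Re^{i\theta}$, with $R>0$ and $\theta$ smooth and
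real. The derivative $\theta'=W/R^2$ is $2\pi$-periodic and never zero, so $\theta$
is a diffeomorphism of $\R$. The zeros of $g_0=R\cos\theta$ and $g_1=R\sin\theta$
thus strictly alternate, which also gives~(c). Finally, the zeros of $g_0+tg_1$
are
\[
 x_\ell(t)=\theta^{-1}\Bigl(\frac\pi2+\arctan t+\ell\pi\Bigr),
 \qquad \ell\in\mathbb Z,
\]
and every $x_\ell'(t)$ has the sign of $W$.
\end{proof}

\section{Newforms and their derivative period polynomials}\label{sec:newforms}

We use two standard facts about a normalized primitive newform $f$ of weight $k$;
see \cite[Chapters~5 and~14]{IK}. First, $\Lambda(f,s)$ is entire of order one,
and $\Lambda(f,s)=\varepsilon_f\overline{\Lambda(f,k-\bar s)}$ with
$|\varepsilon_f|=1$. Second, by Deligne's bound~\cite{Deligne}, the Dirichlet
series and Euler product of $L(f,s)$ converge absolutely for $\re s>(k+1)/2$. In
particular, $L(f,s)\ne0$ there, and $L(f,x)\to1$ as $x\to+\infty$.

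\begin{proof}[Proof of Theorem~\ref{thm:newforms}]
Put $d=k-2$ and $F(s)=\Lambda(f,k/2+s)$, so that $U_{f,m}=B_d[F^{(m)}]$. The two
facts show that $F\in\Bal_{1/2}$, and $1/2<\sqrt d/2$. Because of the gamma factor,
$|F(x)|$ grows faster than every power of $x$ as $x\to+\infty$. By
Lemma~\ref{lem:hadamard}, $F$ has infinitely many zeros. By Lemma~\ref{lem:count}
and induction, every $F^{(m)}$ belongs to $\Bal_{1/2}$ and has infinitely many
zeros. So condition~(b) holds, and Theorem~\ref{thm:strict} applies.
\end{proof}

\end{document}
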